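\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bff}{\mathbf f}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple ergodic averages over circles and spheres]{Smoothing estimates and pointwise convergence for multiple ergodic averages over circles and spheres}
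\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiple ergodic averages over large circles and spheres converge almost everywhere for commuting flows, and more generally for flows lying in a Lie group of polynomial growth.
This is a multilinear version of the spherical ergodic theorems of Jones and Lacey.
The same holds for transformations generating a nilpotent group, with spheres replaced by lattice shells of width one.
The main step is a smoothing estimate for the bilinear circular maximal operator, which we derive from decoupling for the moment curve and a rigidity property of nested square roots.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a group acting measurably on a standard probability space $(\Omega,\mu)$ by measure preserving transformations, and let $m\ge2$. We consider two settings.
\begin{itemize}
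\item[(C)] $G$ is a connected Lie group of polynomial volume growth, $\A=\R$, and $(T_j^a)_{a\in\R}$, $1\le j\le m$, are one-parameter subgroups of $G$.
\item[(D)] $G$ is a finitely generated group of polynomial growth, $\A=\Z$, and $T_1,\dots,T_m\in G$.
\end{itemize}
Both settings contain the abelian groups and the nilpotent groups of every step. No ergodicity is assumed. For functions $\bff=(f_1,\dots,f_m)$ on $\Omega$ we define, in the setting (C),
\begin{equation}\label{defA}
\cA_r(\bff)(\omega):=\int_{\mathbb S^{m-1}}\prod_{j=1}^m f_j(T_j^{ry_j}\omega)\dd\sigma(y),
\end{equation}
where $\sigma$ is the rotation invariant probability measure. In the setting (D) we put $\Sigma_r=\{y\in\Z^m: r\le|y|<r+1\}$ and
\begin{equation}\label{defB}
\cB_r(\bff)(\omega):=\frac1{\#\Sigma_r}\sum_{y\in\Sigma_r}\prod_{j=1}^m f_j(T_j^{y_j}\omega).
\end{equation}
Our aim is to show that \eqref{defA} and \eqref{defB} converge almost everywhere as $r\to\infty$ through all real values, and to identify the limit. The essential case is the circle, $m=2$.

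For a single function the corresponding problem was solved in the 1990s. Stein \cite{Stein} for $d\ge3$, and Bourgain \cite{B86} for $d=2$, bounded the spherical maximal operator on $L^p(\R^d)$ for $p>d/(d-1)$. In the same range, the means
$$
\int_{\mathbb S^{d-1}}f(T^{ry}\omega)\dd\sigma(y)
$$
of a measure preserving $\R^d$-action converge almost everywhere. This is due to Jones \cite{Jones} for $d\ge3$ and to Lacey \cite{Lacey} for $d=2$.

Multiple ergodic averages have mostly been studied along polynomial orbits. Bergelson and Leibman \cite{BL} identified nilpotent groups as the natural setting, and Walsh \cite{Walsh} proved norm convergence there. Pointwise results include Bourgain's double recurrence theorem \cite{B90}, the theorem of Krause, Mirek and Tao \cite{KMT}, and that of Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} for commuting transformations and polynomials of distinct degrees. For two commuting flows, Christ, Durcik, Kova\v c and Roos \cite{CDKR} deduced the almost everywhere convergence of
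$$
\frac1N\int_0^N f_1(T_1^{a}\omega)f_2(T_2^{a^2}\omega)\dd a
$$
from a smoothing inequality of Christ, Durcik and Roos \cite{CDR}. All these averages vary slowly with $N$, so that it is enough to treat lacunary values of $N$. Circles do not allow this reduction, since an interval $[R,2R]$ contains about $R$ essentially different radii.

The Euclidean model of \eqref{defA} with $m=2$ and $T_1=T_2$ is the bilinear circular average
$$
\int_{\mathbb S^1}f_1(x+ry_1)f_2(x+ry_2)\dd\sigma(y),\qquad x\in\R.
$$
Christ and Zhou \cite{CZ} and Dosidis and Ramos \cite{DR} bounded its maximal operator on $L^{p_1}\times L^{p_2}$ for $p_1,p_2>2$, and \cite{DR} determines the largest open range of exponents for every $m$. Smoothing at a fixed radius comes from Christ's trilinear inequality \cite{Christ} and is used in \cite{CZ} for lacunary radii. The closest earlier work is that of Wei \cite{Wei}, who recently proved translation continuity for the local bilinear circular maximal operator, with a linear smoothing estimate as input. This is the type of estimate needed for a single flow, and we claim no novelty in that case. To our knowledge, the almost everywhere convergence of \eqref{defA} was open for two commuting flows, even for bounded functions.

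We begin with two elementary propositions. Let $\cM_jf(\omega)$ be the supremum over $\varrho>0$ of the mean of $|f(T_j^a\omega)|$ over $a\in\A\cap[-\varrho,\varrho]$, and let $\E_j$ be the conditional expectation on the $T_j$-invariant sets. The first proposition is a pointwise form of the maximal estimate of \cite{CZ,DR}.

\begin{proposition}\label{prop-max}
Let $1<p_1,\dots,p_m\le\infty$ satisfy
\begin{equation}\label{range}
\sum_{j=1}^m\frac1{p_j}<m-1,\qquad \sum_{j\ne k}\frac1{p_j}<m-\frac32\quad(1\le k\le m).
\end{equation}
Then there are $q_j\in(1,p_j)$ such that, at every point of $\Omega$,
$$
\sup_{r\ge1}\cA_r(|f_1|,\dots,|f_m|)\lesssim\prod_{j=1}^m\big(\cM_j(|f_j|^{q_j})\big)^{1/q_j}.
$$
The same holds for $\cB_r$.
\end{proposition}

For $m=2$, condition \eqref{range} says that $p_1,p_2>2$.

We write $|\gamma|$ for the distance from $\gamma\in G$ to the identity. Let $\cD_j$ be the space of bounded measurable functions $f$ on $\Omega$ with the following properties. The spectra of the functions $a\mapsto f(T_j^a\omega)$, $\omega\in\Omega$, lie in a common compact subset of $\widehat\A\setminus\{0\}$. In the setting (C) we also require
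\begin{equation}\label{lip}
|f(\gamma\omega)-f(\omega)|\le C_f|\gamma|\qquad(\gamma\in G,\ \omega\in\Omega).
\end{equation}

\begin{proposition}\label{prop-dense}
For $1<p<\infty$, $\cD_j$ is a dense subspace of $\{f\in L^p(\mu):\E_jf=0\}$.
\end{proposition}

The difficulty is to prove convergence on this dense class. To treat both settings at once, we call a bounded measurable function $F:\Omega\times\R\to\C$ a \emph{$T_j$-profile} if
$$
F(T_j^a\omega,u)=F(\omega,u+a)\qquad(a\in\A,\ \omega\in\Omega,\ u\in\R).
$$
In the setting (C) the profiles are the functions $f(T_j^u\omega)$. A profile is \emph{admissible} if the functions $F(\omega,\cdot)$ are continuous, their spectra lie in a common compact subset of $\R\setminus\{0\}$, and, in the setting (C), $F(\cdot,0)$ satisfies \eqref{lip}. Our smoothing estimate is the following.

\begin{theorem}\label{thm-smooth}
Let $F_1$ be an admissible $T_1$-profile and $F_2$ a $T_2$-profile. Let $\chi\in C_c^\infty((0,\pi/2))$ be real valued with $\chi(\theta)=\chi(\pi/2-\theta)$. Then there is $\varepsilon>0$ such that for all $R\ge1$
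$$
\int_\Omega\sup_{R\le r\le2R}\Big|\int F_1(\omega,r\cos\theta)F_2(\omega,r\sin\theta)\chi(\theta)\dd\theta\Big|\dd\mu(\omega)\lesssim R^{-\varepsilon}.
$$
\end{theorem}

Combined with Propositions~\ref{prop-max} and \ref{prop-dense}, it gives our two main results.

\begin{theorem}\label{thm-flow}
In the setting {\rm(C)}, let $f_j\in L^{p_j}(\mu)$, where $1<p_j\le\infty$ satisfy \eqref{range}. Then for almost every $\omega$
$$
\lim_{r\to\infty}\cA_r(\bff)(\omega)=\prod_{j=1}^m\E_jf_j(\omega).
$$
\end{theorem}

\begin{theorem}\label{thm-disc}
In the setting {\rm(D)}, let $f_j\in L^{p_j}(\mu)$, where $1<p_j\le\infty$ satisfy \eqref{range}. Then for almost every $\omega$
$$
\lim_{r\to\infty}\cB_r(\bff)(\omega)=\prod_{j=1}^m\E_jf_j(\omega).
$$
In particular, this holds whenever $T_1,\dots,T_m$ generate a nilpotent group.
\end{theorem}

We do not treat exponents on the boundary of \eqref{range}. Since $\E_j\mathbf 1_E>0$ almost everywhere on a measurable set $E$, the theorems give recurrence on all large spheres.

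\begin{corollary}
Let $E\subset\Omega$ be measurable. For almost every $\omega\in E$ and every sufficiently large $r$, there is $y$ such that $T_j^{y_j}\omega\in E$ for all $j$, where $|y|=r$ in the setting {\rm(C)} and $y\in\Sigma_r$ in the setting {\rm(D)}.
\end{corollary}

\begin{remark}
The proof of Theorem~\ref{thm-smooth} regards a circle as a map from a $T_1$-orbit to a $T_2$-orbit. If the maximal average is large, then many compositions of $n$ such maps correlate $F_1$ on one orbit with $F_1$ on another. By polynomial growth there are only $O(R^N)$ essentially different final orbits, with $N$ independent of $n$. By decoupling, each of them accounts for only $O(R^3)$ essentially different compositions. For large $n$ these are too few.

Composing the curves of a family to obtain a larger family is the idea behind the theorem of Elekes and Szab\'o \cite{ES}. The passage from decay on a dense class to convergence is as in \cite{Jones,Lacey,CDKR}.
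\end{remark}

\begin{remark}\label{rem-counter}
Some hypothesis on the group is necessary. There are two measure preserving flows on a probability space and a function $f\in\bigcap_{p<\infty}L^p$ such that $\cA_r(f,f)$ does not converge almost everywhere. The example is given at the end of the paper.
\end{remark}

\section*{Notations and definitions}

$\bullet$ The spectrum of a bounded function is the support of its distributional Fourier transform. We have $\widehat\R=\R$ and $\widehat\Z=\R/\Z$, and $\dd a$ is Lebesgue or counting measure on $\A$. The exponent dual to $q$ is $q'$. Implicit constants never depend on $r$, $R$ or $\omega$.

$\bullet$ We give $G$ a right invariant Riemannian metric in the setting (C) and a word metric in the setting (D). Polynomial growth means that for some $Q$
\begin{equation}\label{growth}
\mathrm{meas}\{\gamma:|\gamma|\le\varrho\}\lesssim\varrho^Q\qquad(\varrho\ge1),
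\end{equation}
where $\mathrm{meas}$ is a right Haar measure.

$\bullet$ In the setting (C) let $d=\dim G$. By the theorem of Guivarc'h \cite{Gui} and Jenkins \cite{Jen}, \eqref{growth} holds if and only if every operator $\mathrm{ad}\,X$ on the Lie algebra has purely imaginary eigenvalues. Hence $\|\mathrm{Ad}(T_j^a)\|\lesssim(1+|a|)^d$, and so
\begin{equation}\label{conj}
|T_j^a\gamma T_j^{-a}|\lesssim(1+|a|)^d|\gamma|.
\end{equation}

\section{Proofs of Propositions~\ref{prop-max} and \ref{prop-dense}}

\subsection{Proof of Proposition~\ref{prop-max}}
Choose $q_j\in(1,p_j)$ which still satisfy \eqref{range}, that is,
\begin{equation}\label{dualrange}
\sum_j\frac1{q_j'}>1,\qquad\sum_{j\ne k}\frac1{q_j'}>\frac12\quad(1\le k\le m).
\end{equation}
For $h\ge0$ on $\R$ put $[h]_q=\sup_{\varrho>0}(\frac1{2\varrho}\int_{-\varrho}^\varrho h^q)^{1/q}$. We claim that
\begin{equation}\label{ptmax}
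\int_{\mathbb S^{m-1}}\prod_jh_j(ry_j)\dd\sigma(y)\lesssim\prod_j[h_j]_{q_j}\qquad(r>0).
\end{equation}
By scaling and symmetry we may take $r=1$ and integrate only over the region where all $y_j>0$ and $y_1\ge m^{-1/2}$.

Put $e_1=q_1$ and $e_j=\min(q_j,2-\epsilon)$ for $j\ge2$. Then $\sum_j1/e_j'>1$ for small $\epsilon$. Indeed, this is the first condition in \eqref{dualrange} if no $j\ge2$ has $q_j\ge2$. It follows from the second condition if there is one such $j$, and from $q_1>1$ if there are more. Decreasing the $e_j$, we arrange that $\sum_j1/e_j'=1$.

Let $H_j(u)=u^{-1/2}h_j(\sqrt u)$, restricted to $[1/m,1]$ for $j=1$ and to $(0,1]$ for $j\ge2$. The substitution $u_j=y_j^2$ turns our integral into a multiple of $H_1*\dots*H_m(1)$, which is at most $\prod_j\|H_j\|_{e_j}$ by Young's inequality. Clearly $\|H_1\|_{e_1}\lesssim[h_1]_{q_1}$. For $j\ge2$ we have $e_j<2$, so
$$
\|H_j\|_{e_j}^{e_j}=2\int_0^1h_j(y)^{e_j}y^{1-e_j}\dd y\lesssim\sum_{i\ge0}2^{-i(2-e_j)}[h_j]_{e_j}^{e_j}\lesssim[h_j]_{q_j}^{e_j}.
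$$
This proves \eqref{ptmax}. Taking $h_j(u)=|f_j(T_j^u\omega)|$ gives the assertion for $\cA_r$.

For $\cB_r$, let $h_j(u)=|f_j(T_j^a\omega)|$, where $a$ is the integer nearest to $u$. The sum in \eqref{defB} is at most the integral of $\prod_jh_j(y_j)$ over $\{||y|-r|\le m+1\}$. By \eqref{ptmax} this is $O(r^{m-1}\prod_j[h_j]_{q_j})$. Finally $\#\Sigma_r\gtrsim r^{m-1}$, because for every $y'\in\Z^{m-1}$ with $|y'|\le r$ there is an integer $y_1$ with $(y_1,y')\in\Sigma_r$. \qed

\subsection{Proof of Proposition~\ref{prop-dense}}
For a Schwartz function $\varphi$ on $\A$ put $f_\varphi(\omega)=\int_\A\varphi(a)f(T_j^a\omega)\dd a$. If $f\in\cD_j$, $\int\varphi=1$, and $\widehat\varphi$ is supported close to $0$, then $f_\varphi=0$. Thus $\E_jf=\E_jf_\varphi=0$.

Let $\mathcal L$ be the space of bounded measurable functions, which in the setting (C) are also required to satisfy \eqref{lip}. It is dense in $L^p$. In the setting (C) this holds because $\mathcal L$ contains $\int_G\kappa(\gamma)f(\gamma\,\cdot)\dd\gamma$ for all bounded $f$ and $\kappa\in C_c^\infty(G)$. If $f\in\mathcal L$ and $\widehat\varphi$ has compact support in $\widehat\A\setminus\{0\}$, then $f_\varphi\in\cD_j$; here \eqref{lip} for $f_\varphi$ follows from \eqref{conj}.

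Suppose that $g\in L^{p'}$ annihilates $\cD_j$. For $f\in\mathcal L$, the bounded continuous function $a\mapsto\int g\cdot(f\circ T_j^a)\dd\mu$ is annihilated by all such $\varphi$. Its spectrum is therefore contained in $\{0\}$, and it is constant. Hence $g$ is $T_j$-invariant, so it annihilates every $f\in L^p$ with $\E_jf=0$. The Hahn--Banach theorem completes the proof. \qed

\section{A decoupling approach to averages over polynomial graphs}

\subsection{Decoupling for the moment curve}
We use the theorem of Bourgain, Demeter and Guth in the following standard form. See \cite{GLYZ} for the formulation in terms of Fourier supports. The range $p>k(k+1)$ follows from the critical exponent by the usual interpolation with $p=\infty$.

\begin{theorem}[\cite{BDG}]\label{thm-dec}
Let $k\ge1$, $p\ge k(k+1)$, $A\ge1$ and $\epsilon>0$. Suppose that $g_1,\dots,g_M\in L^p(\R^k)$, and that $\widehat g_i$ is supported within distance $AM^{-k}$ of the arc $\{(y,y^2,\dots,y^k):\frac{i-1}M\le y\le\frac iM\}$. Then
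$$
\Big\|\sum_{i=1}^Mg_i\Big\|_p\le C_{k,p,A,\epsilon}\,M^{\frac12-\frac{k(k+1)}{2p}+\epsilon}\Big(\sum_{i=1}^M\|g_i\|_p^2\Big)^{1/2}.
$$
\end{theorem}

The same inequality holds for functions on a Euclidean space of higher dimension, provided that one linear surjection onto $\R^k$ maps their Fourier supports into these sets. This follows from a linear change of variables, Fubini's theorem and Minkowski's inequality.

\subsection{A large values estimate}
The next proposition is a local smoothing estimate of a known type; compare Ko, Lee and Oh \cite{KLO} and Gan, Guo and Wang \cite{GGW}. The scale by scale iteration in its proof goes back to Pramanik and Seeger \cite{PS}. What matters to us is that the power of $R$ in the conclusion does not depend on the degree $D$.

\begin{proposition}\label{prop-large}
Let $D\ge1$ be an integer, $B\ge1$, and $K\subset\R\setminus\{0\}$ compact. Let $b$ be measurable and $\phi$ continuous, with $|b|,|\phi|\le1$ and the spectrum of $\phi$ contained in $K$. For $R\ge1$ and $\alpha\in\R^{D+1}$ put
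$$
\Phi(\alpha)=\int_0^1b(x)\,\phi\big(R(\alpha_0+\alpha_1x+\dots+\alpha_Dx^D)\big)\dd x.
$$
Then for $0<\lambda\le1$ the set $\{|\alpha|\le B:|\Phi(\alpha)|\ge\lambda\}$ can be covered by $C_{D,B,K}\,\lambda^{-(D+1)^2}R^2$ balls of radius $1/R$.
\end{proposition}

\begin{proof}
Let $p=D(D+1)$. It is enough to show that
\begin{equation}\label{ls}
\int_{|\alpha|\le B+1}|\Phi|^p\dd\alpha\lesssim R^{1-D}.
\end{equation}
Indeed, $|\nabla\Phi|\lesssim R$ by Bernstein's inequality. So the points of a maximal $R^{-1}$-separated subset of our set are centres of disjoint balls of radius comparable to $\lambda/R$ on which $|\Phi|\ge\lambda/2$. By \eqref{ls} their number is $O(\lambda^{-p-D-1}R^2)$.

Let $M$ be a large integer depending only on $D$. A smooth partition of unity in frequency splits $\phi$ into $O(1)$ bounded pieces with narrow spectra. After multiplying $R$ by a constant, and conjugating if necessary, we may thus assume that the spectrum of $\phi$ lies in $[1,1+M^{-D}]$. We may also assume that $R\ge M^D$.

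Write $\Gamma(x)=(1,x,\dots,x^D)$. Fix a Schwartz function $\beta$ with $|\beta(\alpha)|\ge1$ for $|\alpha|\le B+1$ and with $\widehat\beta$ supported in the unit ball. For a closed interval $I\subset[0,1]$ let
$$
\Phi_I(\alpha)=\frac{\beta(\alpha)}{|I|}\int_Ib(x)\phi(R\,\alpha\cdot\Gamma(x))\dd x.
$$
Then $\|\Phi_I\|_p\lesssim1$, and $\widehat{\Phi_I}$ is supported within distance $1$ of
$$
\{R\xi\,\Gamma(x):x\in I,\ 1\le\xi\le1+M^{-D}\}.
$$

Let $I=[x_0,x_0+\ell]$ with $\ell=M^{-i}$, and divide it into $M$ equal intervals $I'$, so that $\Phi_I=M^{-1}\sum_{I'}\Phi_{I'}$. Let $k=k(i)$ be the number of $j\in\{1,\dots,D\}$ with $R\ell^j\ge M^D$, and suppose that $k\ge1$. Let $L$ be the linear map with $L\Gamma(x)=\Gamma(x-x_0)$. Its norm is bounded in terms of $D$. Define a surjection $P:\R^{D+1}\to\R^k$ by
$$
(P\zeta)_j=\frac{(L\zeta)_j}{R\ell^j},\qquad1\le j\le k.
$$
If $\zeta$ is within distance $1$ of $R\xi\,\Gamma(x_0+\ell y)$, where $0\le y\le1$, then $(P\zeta)_j=y^j+O_D(M^{-D})$. Hence Theorem~\ref{thm-dec} applies to the functions $\Phi_{I'}$, with $A$ depending only on $D$. Taking $\epsilon=1/(2p)$ and then $M$ large, we obtain
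\begin{equation}\label{step}
\|\Phi_I\|_p^p\le C_DM^{\frac12-\frac{k(k+1)}2}\max_{I'}\|\Phi_{I'}\|_p^p\le M^{1-\frac{k(k+1)}2}\max_{I'}\|\Phi_{I'}\|_p^p.
\end{equation}

Define $v\ge0$ by $M^v=RM^{-D}$. Starting from $I=[0,1]$, we apply \eqref{step} for all integers $0\le i\le v$. There are at most $v+1$ steps, and
$$
\sum_i\frac{k(i)(k(i)+1)}2=\sum_{j=1}^Dj\cdot\#\{i\ge0:ij\le v\}\ge Dv.
$$
Therefore $\|\Phi_{[0,1]}\|_p^p\lesssim M^{v+1-Dv}\lesssim R^{1-D}$, which gives \eqref{ls}.
\end{proof}

\section{Proof of Theorem~\ref{thm-smooth}}

We may assume that $|F_1|,|F_2|\le1$ and that $R$ is large. Let $K\subset\R\setminus\{0\}$ be a compact set containing the spectra of the functions $F_1(\omega,\cdot)$. Choose $0<\eta<\pi/4$ so that $\chi$ is supported in $[\eta,\pi/2-\eta]$. Put
$$
\rho(t,z)=\frac{\chi(\arcsin(z/t))}{\sqrt{t^2-z^2}}\quad\text{if }0<z<t,\qquad\rho(t,z)=0\quad\text{otherwise}.
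$$
By the symmetry of $\chi$, each of the substitutions $z=t\sin\theta$ and $z=t\cos\theta$ turns $\chi(\theta)\dd\theta$ into $\rho(t,z)\dd z$.

\subsection{Chains of circles}
Let $n\ge2$. For $s\in\R$, offsets $c=(c_1,\dots,c_{n-1})$ and radii $t=(t_1,\dots,t_n)$, define
\begin{equation}\label{chain}
z_1=s,\qquad w_j=\sqrt{t_j^2-z_j^2},\qquad z_{j+1}=w_j-c_j.
\end{equation}
These functions are real analytic on the open set $\cO$ of those $(s,c,t)$ for which $0<z_j<t_j$ for all $j$. On $\cO$ we put
$$
\psi(s,c,t)=w_n,\qquad W(s,c,t)=\prod_{j=1}^n\rho(t_j,z_j).
$$
Outside $\cO$, the weight $W$ and any product containing it are taken to be zero. Let
$$
\cZ=\{(s,c,t)\in\cO:1\le t_j\le2,\ \sin\eta\le z_j/t_j\le\cos\eta\ \text{ for all }j\}.
$$
Since $c_j=(t_j^2-z_j^2)^{1/2}-z_{j+1}$, the set $\cZ$ is compact and semialgebraic, and $0<s<2$ and $|c_j|\le2$ on it. For $t\in[1,2]^n$ the function $W$ vanishes outside $\cZ$, and $W$ and $\partial_sW$ are uniformly bounded.

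We need two lemmas, which are proved in Section~\ref{sec-lemmas}. The constants in them may depend on $n$, $\chi$ and $K$. The first says that a finite jet of $\psi$ nearly determines the parameters. It is used to prove the second.

\begin{lemma}\label{lem-jet}
There are integers $D_0,L\ge1$ with the following property. Put $J=(\partial_s^l\psi)_{0\le l\le D_0}$. Let $s\in\R$, $0<\lambda\le1$, and let $B\subset\R^{D_0+1}$ be a ball of radius $\varrho$. Then the set
$$
\{(c,t):(s,c,t)\in\cZ,\ \min_j|c_j|\ge\lambda,\ J(s,c,t)\in B\}
$$
can be covered by $O(\lambda^{-L})$ balls of radius $\varrho$.
\end{lemma}

\begin{lemma}\label{lem-few}
There is $0<\delta<1/2$ such that the following holds for all large $R$, uniformly in $b$ and $\phi$ as in Proposition~\ref{prop-large}. The set of $(c,t)\in\R^{n-1}\times[1,2]^n$ with
\begin{equation}\label{corr}
\min_j|c_j|\ge R^{-\delta},\qquad\Big|\int b(s)\,\phi(R\psi(s,c,t))\,W(s,c,t)\dd s\Big|\ge R^{-\delta}
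\end{equation}
can be covered by $O(R^3)$ balls of radius $R^{-1/2}$.
\end{lemma}

\subsection{Linearization and iteration}
The substitution $u=r\sin\theta$ shows that the inner integral in Theorem~\ref{thm-smooth} is continuous in $r$. It therefore suffices to prove $|\Lambda(F_1,\overline{F_2})|\lesssim R^{-\varepsilon}$ for the form
$$
\Lambda(F,F')=\int_\Omega h(\omega)\int F(\omega,R\tau(\omega)\cos\theta)\,\overline{F'(\omega,R\tau(\omega)\sin\theta)}\,\chi(\theta)\dd\theta\dd\mu(\omega),
$$
uniformly over measurable $\tau:\Omega\to[1,2]$ and $h:\Omega\to\C$ with $|h|\le1$.

On profiles we use the semidefinite inner product $\langle F,F'\rangle=\int_\Omega\int_0^1F\overline{F'}\dd u\dd\mu$. Let $H$ be a bounded measurable function on $\Omega\times\R$ which vanishes for large $|u|$. Then $H^\sharp(\omega,u)=\int_\A H(T_j^a\omega,u-a)\dd a$ is a $T_j$-profile. Every $T_j$-profile $F$ satisfies $F(\omega,u)=F(T_j^a\omega,u-a)$, so the invariance of $\mu$ gives
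\begin{equation}\label{unfold}
\langle H^\sharp,F\rangle=\int_\Omega\int_0^1\int_\A(H\overline F)(\omega,u-a)\dd a\dd u\dd\mu=\int_\Omega\int_\R H\overline F\dd u\dd\mu.
\end{equation}

Let $\nu$ be Lebesgue measure in the setting (C), and $R^{-1}$ times counting measure on $R^{-1}\Z$ in the setting (D). For a $T_1$-profile $F$ define a $T_2$-profile $UF$ by
\begin{equation}\label{defU}
UF(\omega,Rw)=\int h(\omega')\,F\Big(\omega',R\sqrt{\tau(\omega')^2-(w-c)^2}\Big)\,\rho(\tau(\omega'),w-c)\dd\nu(c),
\end{equation}
where $\omega'=T_2^{Rc}\omega$. Define $V$, from $T_2$-profiles to $T_1$-profiles, by the same formula with $\overline h$ and $T_1$ in place of $h$ and $T_2$. The two substitutions above and \eqref{unfold} give
$$
\langle UF,F'\rangle=\Lambda(F,F')=\langle F,VF'\rangle.
$$

Let $n\ge2$ be a power of two, to be chosen below. By the Cauchy--Schwarz inequality, $|\Lambda(F_1,\overline{F_2})|^2\le\langle VUF_1,F_1\rangle$ and $\langle(VU)^kF_1,F_1\rangle^2\le\langle(VU)^{2k}F_1,F_1\rangle$. Hence
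$$
|\Lambda(F_1,\overline{F_2})|^n\le\langle(VU)^{n/2}F_1,F_1\rangle=\overline{\Lambda\big(F_1,U(VU)^{n/2-1}F_1\big)}.
$$
On the right we substitute $s=\tau(\omega)\cos\theta$ and expand the $n-1$ operators by \eqref{defU}. To write the result, put $\omega_1=\omega$ and
$$
\omega_{j+1}=\begin{cases}T_2^{Rc_j}\omega_j,&j\text{ odd},\\ T_1^{Rc_j}\omega_j,&j\text{ even},\end{cases}
\qquad t(\omega,c)=(\tau(\omega_1),\dots,\tau(\omega_n)).
$$
The points $\omega_j$ do not depend on $s$. The factors $h(\omega_j)$ and their conjugates can thus be taken out of the integral in $s$, and we obtain
\begin{equation}\label{paths}
|\Lambda(F_1,\overline{F_2})|^n\le\int_\Omega\int_{[-2,2]^{n-1}}|I(\omega,c)|\dd\nu^{n-1}(c)\dd\mu(\omega),
\end{equation}
where
$$
I(\omega,c)=\int\overline{F_1(\omega,Rs)}\,F_1\big(\omega_n,R\psi(s,c,t(\omega,c))\big)\,W(s,c,t(\omega,c))\dd s.
$$

\subsection{Counting the final orbits}
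For $c\in[-2,2]^{n-1}$ we have $\omega_n=\gamma\omega$ for some $\gamma\in G$ with $|\gamma|\le C_nR$. We claim that there are an exponent $N$, \emph{independent of $n$}, and a set $\mathcal N\subset G$ with $O(R^N)$ elements, such that each $\gamma$ with $|\gamma|\le C_nR$ has some $\gamma'\in\mathcal N$ with
\begin{equation}\label{net}
\sup_{\omega\in\Omega}\ \sup_{|u|\le2R}|F_1(\gamma\omega,u)-F_1(\gamma'\omega,u)|\lesssim R^{-1}.
\end{equation}
In the setting (D), take for $\mathcal N$ the whole ball, so that $N=Q$. In the setting (C), take a maximal $R^{-d-1}$-separated subset of the ball. By \eqref{growth} and right invariance it has $O(R^{Q+d(d+1)})$ elements. Each $\gamma$ can be written as $\gamma''\gamma'$ with $\gamma'\in\mathcal N$ and $|\gamma''|\le R^{-d-1}$. Then $T_1^u\gamma=(T_1^u\gamma''T_1^{-u})T_1^u\gamma'$, and \eqref{net} follows from \eqref{lip} and \eqref{conj}.

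Now fix a power of two $n\ge2N+9$, and let $\delta$ be given by Lemma~\ref{lem-few}. Fix $\omega$, and let $E_\omega$ be the set of $c\in(R^{-1}\A\cap[-2,2])^{n-1}$ with
$$
\min_j|c_j|\ge R^{-\delta},\qquad|I(\omega,c)|\ge2R^{-\delta}.
$$
Recall that $0<\psi<2$ on $\cZ$. If $c\in E_\omega$, then by \eqref{net} there is $\gamma'\in\mathcal N$ such that $(c,t(\omega,c))$ satisfies \eqref{corr} with
$$
b(s)=\overline{F_1(\omega,Rs)},\qquad\phi=F_1(\gamma'\omega,\cdot).
$$
We apply Lemma~\ref{lem-few} for each $\gamma'$ and project to the variable $c$. This covers $E_\omega$ by $O(R^{N+3})$ balls of radius $R^{-1/2}$, whatever the function $\tau$ is. In both settings it follows that
$$
\nu^{n-1}(E_\omega)\lesssim R^{N+3-(n-1)/2}\le R^{-1}.
$$
The set of $c\in[-2,2]^{n-1}$ with $\min_j|c_j|<R^{-\delta}$ has measure $O(R^{-\delta})$, and $|I|\lesssim1$ everywhere. So the right side of \eqref{paths} is $O(R^{-\delta})$. This proves the theorem with $\varepsilon=\delta/n$. \qed

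\section{Proofs of Lemmas~\ref{lem-jet} and \ref{lem-few}}\label{sec-lemmas}

\subsection{Proof of Lemma~\ref{lem-jet}}
The radii in \eqref{paths} are arbitrary, so we need an argument which is valid for all $t$, not only for generic $t$. A result in the same spirit is Cohen's theorem \cite{Cohen} that translations and rational powers generate a free product. We do not use it.

In the first two steps we fix $(s_0,c,t)\in\cO$ with all $c_j\ne0$. We regard $z_j$ and $w_j$ as germs at $s_0$ of analytic functions of $s$. None of them is constant. Define fields of meromorphic germs by $\K_0=\C(s)$ and $\K_j=\K_{j-1}(w_j)$. Thus $z_j\in\K_{j-1}$.

\subsubsection{Each square root enlarges the field}
Let $X_j$ be the compact Riemann surface with function field $\K_j$. Call $e\in\C$ an \emph{even value} of a meromorphic function $g$ if all zeros of $g-e$ have even order. We show by induction on $j\ge1$ that
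\begin{equation}\label{tower}
[\K_j:\K_{j-1}]=2,\qquad\text{the even values of $w_j$ on $X_j$ lie in }\{t_j,-t_j\}.
\end{equation}
The function $z_1=s$ has no even values on $X_0$. For $j\ge2$, by the induction hypothesis, the even values of $z_j$ on $X_{j-1}$ are among the two numbers $\pm t_{j-1}-c_{j-1}$, whose sum is not zero. So in either case, for $a\in\C\setminus\{0\}$, the numbers $a$ and $-a$ are not both even values of $z_j$. In other words,
\begin{equation}\label{odd}
a^2-z_j^2\ \text{ has a zero of odd order on $X_{j-1}$ whenever }a\ne0.
\end{equation}
Taking $a=t_j$ shows that $w_j^2$ is not a square in $\K_{j-1}$. This is the first part of \eqref{tower}.

For the second part let $e\ne\pm t_j$, and choose $a\ne0$ with $a^2=t_j^2-e^2$. By \eqref{odd}, the function $w_j^2-e^2=a^2-z_j^2$ has a zero of some odd order $k$ at a point $P\in X_{j-1}$. If $e\ne0$, the double cover $X_j\to X_{j-1}$ is unramified over $P$. At one of the two points above $P$ we have $w_j=e$, and $w_j-e$ has order $k$ there. If $e=0$, the cover is ramified over $P$. At the point above $P$ the function $w_j^2$ has order $2k$, so $w_j$ has order $k$. In both cases $e$ is not an even value, and \eqref{tower} follows.

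\subsubsection{Each variation of the parameters changes $\psi$}
Let a dot denote differentiation in a direction $(\dot c,\dot t)\in\R^{2n-1}$, with $s$ fixed. We claim that if the germ $\dot\psi$ vanishes identically, then $(\dot c,\dot t)=0$. By \eqref{chain},
\begin{equation}\label{var}
\dot z_1=0,\qquad w_j\dot w_j=t_j\dot t_j-z_j\dot z_j,\qquad\dot z_{j+1}=\dot w_j-\dot c_j.
\end{equation}
Inductively, $\dot z_j$ and $w_j\dot w_j$ belong to $\K_{j-1}$. By \eqref{tower} there is an automorphism of $\K_j$ over $\K_{j-1}$ which changes the sign of $w_j$. It then changes the sign of $\dot w_j$ as well.

Suppose that $\dot w_{j+1}=0$ for some $1\le j<n$. Then \eqref{var} gives
$$
\dot w_j=g(w_j),\qquad g(x)=\dot c_j+\frac{t_{j+1}\dot t_{j+1}}{x-c_j}.
$$
Applying the automorphism, we get $g(-w_j)=-g(w_j)$. As $w_j$ is not constant, the rational function $g$ is odd. Since $c_j\ne0$, it has no pole at $-c_j$, and hence none at $c_j$. Thus $\dot t_{j+1}=0$, and then $\dot c_j=0$ and $\dot w_j=0$. Descending from $\dot w_n=0$, we arrive at $\dot w_1=0$, which gives $\dot t_1=0$. This proves the claim.

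\subsubsection{A quantitative version}
We have $\partial_sz_1=1$ and $\partial_sz_{j+1}=\partial_sw_j=-z_jw_j^{-1}\partial_sz_j$. Together with \eqref{var}, this shows that each derivative $\partial_s^l\dot\psi$ is given on $\cO$ by a fixed polynomial $P_l$ in the quantities $z_j,w_j^{-1},t_j,\dot c_j,\dot t_j$. By Hilbert's basis theorem, there is $D_0\ge1$ such that all $P_l$ lie in the ideal generated by $P_0,\dots,P_{D_0}$. So if $\dot J=0$ at a point of $\cO$, then the germ of $\dot\psi$ in $s$ vanishes there. By the previous step, the differential of $J$ in $(c,t)$ is injective wherever $c_1\cdots c_{n-1}\ne0$.

The least singular value $\Delta$ of this differential is a continuous semialgebraic function on the compact set $\cZ$. It vanishes only where $\min_j|c_j|$ does. By \L ojasiewicz's inequality \cite[Corollary 2.6.7]{BCR}, there is an integer $L_0\ge1$ with $\Delta\gtrsim(\min_j|c_j|)^{L_0}$ on $\cZ$.

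The second derivatives of $J$ are bounded on a neighbourhood of $\cZ$. Hence there is $\epsilon_0>0$ such that any two points $x,x'$ of the set in the lemma with $|x-x'|\le\epsilon_0\lambda^{L_0}$ satisfy
$$
2\varrho\ge|J(s,x)-J(s,x')|\gtrsim\lambda^{L_0}|x-x'|.
$$
The set is therefore a union of $O(\lambda^{-(2n-1)L_0})$ pieces of diameter $O(\lambda^{-L_0}\varrho)$. Each piece is covered by $O(\lambda^{-(2n-1)L_0})$ balls of radius $\varrho$, and the lemma follows with $L=4nL_0$. \qed

\subsection{Proof of Lemma~\ref{lem-few}}
Let $D_0$ and $L$ be as in Lemma~\ref{lem-jet}, and put
$$
D=4D_0,\qquad\delta=\frac1{2((D+1)^2+L)},\qquad\lambda=R^{-\delta},\qquad\ell=R^{-1/(2D_0)}.
$$
Then $\ell/\lambda\to0$ as $R\to\infty$. Cover $[0,2]$ by $O(1/\ell)$ intervals $[s_i,s_i+\ell]$, where $s_i=i\ell$.

Let $(c,t)$ satisfy \eqref{corr}. If $W(s_i,c,t)\ne0$, then $(s_i,c,t)\in\cZ$, and for large $R$ the points $(s,c,t)$ with $s\in[s_i,s_i+\ell]$ lie in a fixed compact subset of $\cO$. Replacing $W(s,c,t)$ by $W(s_i,c,t)$ on each interval changes the integral in \eqref{corr} by $O(\ell)$. So there is $i$ such that $(s_i,c,t)\in\cZ$ and
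$$
\Big|\int_0^1b(s_i+\ell x)\,\phi\big(R\psi(s_i+\ell x,c,t)\big)\dd x\Big|\gtrsim\lambda.
$$
By Taylor's formula,
$$
\psi(s_i+\ell x,c,t)=\sum_{l=0}^D\alpha_lx^l+O(R^{-2}),\qquad\alpha_l=\frac{\ell^l}{l!}\,\partial_s^l\psi(s_i,c,t),
$$
and $|\alpha|\lesssim1$. Since $|\phi'|\lesssim1$, dropping the remainder changes the integral by $O(R^{-1})$.

We apply Proposition~\ref{prop-large} to the function $b(s_i+\ell\,\cdot)$. For each $i$, it places $\alpha$ in one of $O(\lambda^{-(D+1)^2}R^2)$ balls of radius $1/R$, which do not depend on $(c,t)$. Each of these confines $J(s_i,c,t)$ to a ball of radius $O(\ell^{-D_0}R^{-1})=O(R^{-1/2})$. By Lemma~\ref{lem-jet}, it then confines $(c,t)$ to $O(\lambda^{-L})$ balls of radius $R^{-1/2}$. The total number of balls is at most a constant times
$$
\ell^{-1}\lambda^{-(D+1)^2-L}R^2\le R^3.
$$
This proves the lemma. \qed

\section{Proofs of Theorems~\ref{thm-flow} and \ref{thm-disc}}

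\begin{lemma}\label{lem-null}
If $F_1$ is an admissible $T_1$-profile and $F_2$ is a $T_2$-profile, then for almost every $\omega$
$$
\lim_{r\to\infty}\int_0^{2\pi}F_1(\omega,r\cos\theta)F_2(\omega,r\sin\theta)\dd\theta=0.
$$
\end{lemma}

\begin{proof}
Summing Theorem~\ref{thm-smooth} over $R=2^k$ shows that the integral with the weight $\chi$ tends to zero almost everywhere. Let $\chi$ run through a sequence converging to $\mathbf 1_{(0,\pi/2)}$ in $L^1$. As the profiles are bounded, we obtain the assertion for the first quadrant. The other quadrants follow because $F_j(\omega,-u)$ is a profile for $a\mapsto T_j^{-a}$, and this reflection preserves admissibility.
\end{proof}

\begin{lemma}\label{lem-dense}
Let $f_1,\dots,f_m$ be bounded, and suppose that $f_j\in\cD_j$ for some $j$. Then $\cA_r(\bff)\to0$ almost everywhere in the setting {\rm(C)}, and $\cB_r(\bff)\to0$ almost everywhere in the setting {\rm(D)}.
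\end{lemma}

\begin{proof}
By symmetry we may assume that $f_1\in\cD_1$.

In the setting (C), the profile $f_1(T_1^u\omega)$ is admissible, so the case $m=2$ is Lemma~\ref{lem-null}. For $m\ge3$, condition on $y''=(y_3,\dots,y_m)$. Then $(ry_1,ry_2)$ is uniformly distributed on the circle of radius $r(1-|y''|^2)^{1/2}$, and the assertion follows from the case $m=2$ by dominated convergence.

In the setting (D) we first show that, for almost every $\omega$,
\begin{equation}\label{annuli}
\lim_{r\to\infty}\ \sup_{r'\ge r+1}\ \frac1{r'^2-r^2}\Big|\sum_{y\in\Z^2,\ r\le|y|<r'}f_1(T_1^{y_1}\omega)f_2(T_2^{y_2}\omega)\Big|=0.
\end{equation}
Fix a Schwartz function $\kappa$ on $\R$ with integral $1$ and compactly supported Fourier transform. For $0<\epsilon<1$ let $\kappa_\epsilon=\epsilon^{-1}\kappa(\cdot/\epsilon)$ and
$$
F_j(\omega,u)=\sum_{a\in\Z}f_j(T_j^a\omega)\kappa_\epsilon(u-a),\qquad j=1,2.
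$$
These are profiles. The Fourier transform of $\sum_af_1(T_1^a\omega)\delta_a$ vanishes on a fixed neighbourhood of $\Z$, so $F_1$ is admissible. By Lemma~\ref{lem-null} and polar coordinates, almost everywhere
\begin{equation}\label{smoothed}
\int_{r\le|x|<r'}F_1(\omega,x_1)F_2(\omega,x_2)\dd x=o(r'^2-r^2)
\end{equation}
as $r\to\infty$, uniformly in $r'>r$.

To compare this integral with the sum, note that for $\varrho\ge1$ and $y\in\Z^2$
$$
\Big|\mathbf 1_{|y|<\varrho}-\int_{|x|<\varrho}\kappa_\epsilon(x_1-y_1)\kappa_\epsilon(x_2-y_2)\dd x\Big|\lesssim\Big(1+\frac{||y|-\varrho|}\epsilon\Big)^{-3}.
$$
By Sierpi\'nski's classical bound, a disc of radius $\varrho\ge1$ centred at the origin contains $\pi\varrho^2+O(\varrho^{2/3})$ lattice points. So the number of $y$ with $||y|-\varrho|\le v$ is $O(v(\varrho+v)+(\varrho+v)^{2/3})$. Taking $v=2^k\epsilon$, $k\ge0$, we see that the sum over $y$ of the errors above is $O(\epsilon\varrho+\varrho^{2/3})$. Thus the sum in \eqref{annuli} differs from the integral in \eqref{smoothed} by $O(\epsilon r'+r'^{2/3})$, with a constant independent of $\epsilon$. Since $r'^2-r^2\ge r'$, letting $\epsilon\to0$ along a sequence proves \eqref{annuli}.

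Recall that $\#\Sigma_r\gtrsim r^{m-1}$. So \eqref{annuli} settles the case $m=2$. For $m\ge3$, fix $y''=(y_3,\dots,y_m)$. If $|y''|\le r-\sqrt r$, the corresponding slice of $\Sigma_r$ consists of the lattice points in an annulus of area $\pi(2r+1)$, width at least $1$ and inner radius at least $\sqrt r$. By \eqref{annuli} it contributes $o(r)$, uniformly in $y''$, and there are $O(r^{m-2})$ such slices. The other nonempty slices number $O(r^{m-5/2})$, and each has $O(r)$ points. The total is $o(r^{m-1})$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-flow} and \ref{thm-disc}]
The argument is the same for $\cA_r$ and $\cB_r$, and we write it for $\cA_r$. Since $\mu$ is finite and the inequalities \eqref{range} are strict, we may assume that all $p_j$ are finite.

Suppose first that each $f_j$ is the sum of a bounded $T_j$-invariant function and an element of $\cD_j$. The invariant part is then $\E_jf_j$. Expand $\cA_r(\bff)$ by multilinearity. For almost every $\omega$, the term with only invariant factors equals $\prod_j\E_jf_j(\omega)$ for all $r$. Every other term tends to zero almost everywhere by Lemma~\ref{lem-dense}.

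In general, Proposition~\ref{prop-dense} gives functions $f_j^{(k)}$ of this form with $f_j^{(k)}\to f_j$ in $L^{p_j}$. Let $q_j<p_j$ be as in Proposition~\ref{prop-max}. By the maximal ergodic theorem, $\cM_j(|f_j|^{q_j})$ is finite almost everywhere, and after passing to a subsequence
$$
\cM_j(|f_j-f_j^{(k)}|^{q_j})\to0,\qquad\E_jf_j^{(k)}\to\E_jf_j
$$
almost everywhere. Proposition~\ref{prop-max} and multilinearity now give
$$
\lim_{k\to\infty}\ \sup_{r\ge1}|\cA_r(\bff)-\cA_r(\bff^{(k)})|=0
$$
almost everywhere. Hence the conclusion passes from $\bff^{(k)}$ to $\bff$.
\end{proof}

It remains to give the example of Remark~\ref{rem-counter}. Gaussian systems are a known source of such examples for noncommuting transformations; see Austin \cite{Austin}.

\begin{proof}[Proof of Remark~\ref{rem-counter}]
Let $r_k=10^k$ for $k\ge2$. Let $\iota$ be the involution of $\R$ which equals $(r_k^2-x^2)^{1/2}$ on $[\frac35r_k,\frac45r_k]$ for each $k$, and is the identity elsewhere. On the real Hilbert space $L^2(\R)$ consider the translations $\tau_ug=g(\cdot-u)$ and the orthogonal involution $Pg=|\iota'|^{1/2}\,g\circ\iota$. The groups $\tau_u$ and $P\tau_uP$ induce measure preserving flows $T_1$ and $T_2$ on the Gaussian probability space of $L^2(\R)$. Let $f$ be the Gaussian variable corresponding to $g=\mathbf 1_{[-1,1]}$. Since $Pg=g$,
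$$
\int f(T_1^u\omega)f(T_2^v\omega)\dd\mu=\int_{u-1}^{u+1}|\iota'(x)|^{1/2}\,\mathbf 1_{|\iota(x)-v|\le1}\dd x.
$$
This quantity lies in $[0,2]$. It is at least $1$ when $(u,v)=r_k(\cos\theta,\sin\theta)$ with $0.65\le\cos\theta\le0.75$ and $\sin\theta>0$, because $\frac34\le|\iota'|\le\frac43$. On the circle of radius $3r_k$ it vanishes unless $|u-v|\le2$. Thus $\int\cA_r(f,f)\dd\mu$ is bounded away from zero along $r=r_k$ and tends to zero along $r=3r_k$. The functions $\cA_r(f,f)$ are bounded in $L^2$, so almost everywhere convergence would force these integrals to converge. This proves the remark.
\end{proof}

\end{document}
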